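\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pre}{Pref}
\newcommand{\Nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\vv}[1]{\bar{\mathbf{#1}}}
\numberwithin{equation}{section}

\begin{document}

\title[Well distributed occurrences in Arnoux-Rauzy words]{A short proof that Arnoux-Rauzy words have well distributed occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15}

\begin{abstract}
Balkov\'a, Bucci, De Luca, Hladk\'y and Puzynina proved that in an Arnoux-Rauzy word, and in particular in a Sturmian word, the prefixes preceding any given factor realize all Parikh vectors modulo any positive integer. This is called the WELLDOC property. We prove their theorem by an extremal argument of a few lines: count the vectors realized before each factor, and look at a longest factor for which the count is not minimal. We also include a condensed proof that the associated pseudorandom number generators have no lattice structure.
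\end{abstract}

\maketitle

\section*{Introduction}

Tuples of consecutive outputs of a linear congruential generator lie on a sparse family of parallel hyperplanes. Guimond et al.~\cite{GPP} removed this defect, the lattice structure, by letting an aperiodic word decide which of two generators supplies the next output. Balkov\'a et al.~\cite{BBDHP} identified a property of the word that makes the method work, \emph{well distributed occurrences} (WELLDOC). Their main theorem is that every Sturmian word, and more generally every Arnoux-Rauzy word, has this property.

Two approaches to the general theorem are known to us. The original one starts from a recurrence for the palindromic prefixes of a characteristic word. It expresses a given vector as an integer combination of Parikh vectors of long palindromic prefixes, realizes the combination by a single prefix, and then passes to arbitrary factors and non-characteristic words. The second approach uses return words. Gheeraert et al.~\cite{GGLS} characterized the WELLDOC property by the subgroups that return words generate; a related criterion for skew products is due to Berth\'e et al.~\cite{BGNPP}. To apply these criteria one needs a second theorem, namely that the return words to any factor of an Arnoux-Rauzy word generate the free group~\cite{JV,tree}, or at least its abelianization. Return words also enter the criterion of Puzynina and Schavelev~\cite{PS} for fixed points of morphisms.

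The proof given here needs no palindromes, return words or morphisms. Let $X(w)$ be the set of Parikh vectors modulo $m$ of the prefixes preceding a factor $w$. We do not construct elements of $X(w)$, but show that its size does not depend on $w$, and the theorem follows at once. The only inputs are uniform recurrence and the condition on right special factors from the original definition of Arnoux and Rauzy~\cite{AR}.

Two ingredients have precedents in the second approach. Two-sided extensions are used in~\cite{tree} to descend from Rauzy graphs of one order to the previous order, and the stabilization of return groups for long factors is the subject of~\cite{GGLS}. Our contribution is the observation that stabilization and descent can be applied directly to the numbers $|X(w)|$, so that neither the criterion nor the theorem on return words is needed.

Section~\ref{prng} defines the lattice structure. Section~\ref{words} defines the WELLDOC property and recalls why it excludes the lattice structure. The main theorem is proved in Section~\ref{main}, which uses only the definitions of Subsection~\ref{background}. Section~\ref{further} discusses the scope of the argument.

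\section{Generators and Their Lattice Structure}\label{prng}

As in~\cite{GPP,BBDHP}, a \emph{pseudorandom number generator} (PRNG) is a sequence $Z=(Z_i)_{i\in\Nn}$ whose set of values, its \emph{output}, is a finite set $M\subset\Nn$. The vectors $(Z_i,\dots,Z_{i+t-1})$ are its \emph{$t$-tuples}. After a rescaling of the normal vector, the union of a family of parallel equidistant hyperplanes in $\mathbb R^t$ takes the form
\begin{equation}\label{family}
\{\vv x\in\mathbb R^t\mid \vv n\cdot\vv x\in\alpha+\zz\},
\qquad \vv n=(n_1,\dots,n_t)\neq\vv 0,\quad \alpha\in\mathbb R .
\end{equation}
The generator has the \emph{lattice structure} if, for some $t$, a set of this form contains all its $t$-tuples but does not contain $M^t$.

\section{Infinite Words and the WELLDOC Property}\label{words}

\subsection{Background and Notation}\label{background}

Let $u=u_0u_1u_2\cdots$ be an infinite word over $\Aa=\{0,\dots,d-1\}$, where $d\ge2$. We write $\Pre_iu=u_0\cdots u_{i-1}$. A \emph{factor} of $u$ is a finite block of consecutive letters, possibly the empty word $\varepsilon$, and its \emph{occurrences} are the positions where it starts. The word $u$ is \emph{uniformly recurrent} if each factor is contained in all sufficiently long factors.

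A letter $b$ is a \emph{right extension} of $w$ if $wb$ is a factor; \emph{left extensions} are defined symmetrically. A factor with more than one right extension is \emph{right special}. The word $u$ is \emph{aperiodic}, i.e., not eventually periodic, exactly when it has right special factors of all lengths~\cite{Lo}.

The \emph{Parikh vector} of a finite word $p$ is $(|p|_0,\dots,|p|_{d-1})$, where $|p|_a$ counts the letters $a$ in $p$. The Parikh vector of the letter $a$ is denoted by $\vv e_a$. For a factor $w$ and an integer $m\geq1$, put
\[
X_m(w)=\bigl\{(|p|_0,\dots,|p|_{d-1})\bmod m \bigm| pw\text{ is a prefix of }u\bigr\}\subseteq\zz_m^d .
\]

\begin{definition}[\cite{BBDHP}]
An aperiodic word $u$ has the \emph{WELLDOC property} if $X_m(w)=\zz_m^d$ for every $m\ge1$ and every factor $w$ of $u$.
\end{definition}

\subsection{Combined Generators and Absence of the Lattice Structure}

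Take PRNGs $Y^{(0)},\dots,Y^{(d-1)}$ with a common output $M$ and a common period $m$. The \emph{PRNG based on $u$} takes, at step $i$, the first unused term of the generator with index $u_i$:
\[
Z_i=Y^{(a)}_{|\Pre_iu|_a},\qquad\text{where } a=u_i .
\]
The next result of~\cite{BBDHP} motivates the WELLDOC property. The proof condenses the argument of~\cite{GPP,BBDHP}, and its idea is theirs.

\begin{theorem}\label{lattice}
If $u$ has the WELLDOC property, then the PRNG $Z$ based on $u$ has no lattice structure.
\end{theorem}

\begin{proof}
Suppose that the set \eqref{family} contains all $t$-tuples of $Z$. To see that it contains $M^t$, it suffices to show that $n_\ell(A-B)\in\zz$ for all $A,B\in M$ and $1\le\ell\le t$. We use descending induction on $\ell$.

Take a factor $w$ of length $\ell-1$ with right extensions $a\ne b$, and choose $\vv v\in\zz_m^d$ with $Y^{(a)}_{v_a+|w|_a}=A$ and $Y^{(b)}_{v_b+|w|_b}=B$. Each of $wa$ and $wb$ occurs after a prefix with Parikh vector $\vv v$ modulo $m$. The $t$-tuples of $Z$ starting at these two occurrences agree in their first $\ell-1$ coordinates, and their $\ell$-th coordinates are $A$ and $B$. The scalar product of their difference with $\vv n$ is an integer. By induction, so is the contribution of each coordinate beyond the $\ell$-th. Hence $n_\ell(A-B)\in\zz$.
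\end{proof}

\section{Sturmian and Arnoux-Rauzy Words}\label{main}

\subsection{Basic Properties}

All that we use about an Arnoux-Rauzy word $u$ over $\Aa$ is the following.
\begin{itemize}
\item[(R)] The word $u$ is uniformly recurrent.
\item[(S)] For each $n\ge0$, the word $u$ has exactly one right special factor of length $n$, and every letter of $\Aa$ is a right extension of it.
\end{itemize}
Together with the left-hand analogue of (S), these conditions form the classical definition of \emph{Arnoux-Rauzy words}, which goes back to~\cite{AR}. For $d=2$ they describe the \emph{Sturmian words}, those with $n+1$ factors of each length $n$~\cite[Chapter~2]{Lo}. In~\cite{BBDHP}, Arnoux-Rauzy words are introduced by iterated palindromic closure, which is well known to give the same class~\cite{DJP}. For readers who start from that definition, (R) and (S) are checked from scratch in the Appendix.

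\begin{lemma}\label{left}
If $u$ satisfies \textup{(R)} and \textup{(S)}, then every factor $w$ has a left extension $a$ such that $aw$ and $w$ have the same right extensions.
\end{lemma}

\begin{proof}
If $w$ has only one right extension, any left extension will do, and one exists by (R). Suppose that $w$ is right special. Suffixes of right special factors are right special, so by (S) the right special factor of length $|w|+1$ has the form $aw$. Every letter is a right extension of both $aw$ and $w$.
\end{proof}

\subsection{Counting Parikh Vectors}

\begin{theorem}\label{ARthm}
Every word $u$ satisfying \textup{(R)} and \textup{(S)} has the WELLDOC property. In particular, this holds for all Sturmian and all Arnoux-Rauzy words.
\end{theorem}

\begin{proof}
By (S), the word $u$ is aperiodic and contains every letter. Fix $m$ and write $X=X_m$. Looking at the letter just after or just before an occurrence of $w$, we get
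\begin{equation}\label{rules}
X(w)=\bigcup_b X(wb)\qquad\text{and}\qquad X(aw)+\vv e_a\subseteq X(w),
\end{equation}
where $b$ runs over the right extensions of $w$ and $a$ is any left extension. Thus $|X(w)|$ cannot increase when $w$ is extended on either side. Let $k$ be its minimum over all factors. By (R), every sufficiently long factor contains a factor attaining the minimum, and so attains it too.

Suppose that $|X(w)|>k$ for some factor $w$, and take a longest such $w$. Choose $a$ as in Lemma~\ref{left}. For each right extension $b$ of $w$, the inclusion $X(awb)+\vv e_a\subseteq X(wb)$ is an equality, because both sides have $k$ elements. Since $aw$ and $w$ have the same right extensions, taking the union over $b$ gives
\[
X(aw)+\vv e_a=X(w).
\]
So $|X(aw)|>k$, contrary to the choice of $w$.

Hence all the sets $X(w)$ have the same size. Being subsets of $X(\varepsilon)$, they all equal $X(\varepsilon)$. In particular, for every letter $a$,
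\[
X(\varepsilon)+\vv e_a=X(a)+\vv e_a\subseteq X(\varepsilon).
\]
A nonempty subset of $\zz_m^d$ closed under adding each $\vv e_a$ is all of $\zz_m^d$. Therefore $X(w)=\zz_m^d$ for every factor $w$.
\end{proof}

By Theorem~\ref{lattice}, no PRNG based on a Sturmian or Arnoux-Rauzy word has the lattice structure.

\section{Further Remarks and Future Research}\label{further}

The argument also gives two extensions that were previously obtained through return words~\cite{tree,BGNPP,GGLS}.

\begin{remark}
The \emph{extension graph} of $w$ is the bipartite graph that joins a left extension $a$ to a right extension $b$ whenever $awb$ is a factor. Condition (S) can be replaced by the assumption that $u$ is aperiodic, contains every letter, and has only connected extension graphs. Indeed, for a longest $w$ with $|X(w)|>k$, each edge $(a,b)$ gives
\[
X(aw)+\vv e_a=X(awb)+\vv e_a=X(wb)
\]
by \eqref{rules} and equality of sizes. By connectedness all the sets $X(wb)$ coincide, so their union $X(w)$ has $k$ elements, a contradiction. This covers the uniformly recurrent dendric words, whose extension graphs are trees.
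\end{remark}

\begin{remark}
Commutativity was not used. Let $\varphi$ be a morphism from $\Aa^*$ onto a finite group $G$, and replace addition of $\vv e_a$ by right multiplication by $\varphi(a)$. The same proof shows that $\varphi$ maps the prefixes preceding any given factor onto $G$.
\end{remark}

The proof does not say how long a prefix of $u$ must be read before all vectors have appeared in front of a given factor. Explicit bounds would be of interest for generators, where $m$ is very large.

\appendix
\section{The Definition by Palindromic Closure}

This appendix only reproves the classical fact~\cite{DJP} that Arnoux-Rauzy words as defined in~\cite{BBDHP} satisfy (R) and (S). Let $\Delta_0\Delta_1\cdots$ contain every letter infinitely often. Put $b_0=\varepsilon$, let $b_{i+1}$ be the shortest palindrome beginning with $b_i\Delta_i$, and let $u$ have the same factors as $\lim b_i$. Write $\ell_i=|b_i|$.

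The palindrome $b_{i+1}$ begins and ends with $b_i$. These two copies overlap in $o_i=2\ell_i-\ell_{i+1}$ letters, where the value $-1$ means a gap of one letter. Since $b_i\Delta_ib_i$ is a palindrome, $o_i\ge-1$. By induction on $i\ge j$, consecutive occurrences of $b_j$ in $b_i$ are then at distance at most $\ell_j+1$. This gives (R).

For $i\ge j$ the factor $b_i\Delta_i$ ends with $b_j\Delta_i$, so every suffix of $b_j$ has all $d$ right extensions. Let $\Cc(n)$ be the number of factors of length $n$. Then $\Cc(n+1)-\Cc(n)\ge d-1$, and the inequality is strict if there is a second right special factor of length $n$. As $\Cc(0)=1$, condition (S) will follow from the bound $\Cc(n)\le(d-1)n+1$ for $n\geq1$.

If $j<i$ and $\Delta_j=\Delta_i$, then $b_i\Delta_i$ ends with the palindrome $\Delta_jb_j\Delta_j$. Reflecting in the center of this suffix gives $\ell_{i+1}\le2\ell_i-\ell_j$, that is, $o_i\ge\ell_j$. Fix $n\geq 1$ and consider the nonincreasing function $h(x)=\max(n-1-x,0)$. Match each position of $\Delta$, other than the $d$ first occurrences of letters, with the previous position of the same letter. This yields
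\[
\sum_{i\ge0}h(o_i)\le d\,h(-1)+\sum_{j\ge0}h(\ell_j)<\infty .
\]
A word of length $x$ has $x-n+1+h(x)$ windows of length $n$, and this expression vanishes at $x=-1$. By inclusion-exclusion, exactly $h(\ell_{i+1})-2h(\ell_i)+h(o_i)$ windows of $b_{i+1}$ lie in neither copy of $b_i$. Every factor of length $n$ fills such a window in the first $b_{i+1}$ containing it. Therefore
\[
\Cc(n)\le\sum_{i\ge0}\bigl(h(\ell_{i+1})-2h(\ell_i)+h(o_i)\bigr)\le d\,h(-1)-h(0)=(d-1)n+1 .
\]

\end{document}
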